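\documentclass[10pt, reqno]{amsart}
\usepackage[myheadings]{fullpage}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\newcommand{\sss}{\subsubsection{}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Coh}{\on{Coh}}
\newcommand{\hCoh}{\wh{\Coh}}
\newcommand{\IC}{\on{IndCoh}}
\newcommand{\Dmod}{\on{D-mod}}
\newcommand{\Av}{\on{Av}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
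\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ha}{\cH^{\mathrm{aut}}}
\newcommand{\Hs}{\cH^{\mathrm{sp}}}
\newcommand{\chG}{\check{G}}
\newcommand{\chP}{\check{P}}
\newcommand{\chB}{\check{B}}
\newcommand{\chL}{\check{L}}
\newcommand{\chT}{\check{T}}
\newcommand{\PI}{{}_P\mathring{I}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\Wh}{\mathrm{Wh}}

\begin{document}

\title{A short proof of the parahoric and Whittaker Bezrukavnikov equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Dhillon realized the parahoric, monodromic and Whittaker affine Hecke categories of a reductive group as ind-coherent sheaves on partial Steinberg stacks, as Bezrukavnikov had predicted. We give a short proof of their theorem, starting from Bezrukavnikov's triangulated equivalence at Iwahori level. The point is that the monads governing the other levels are determined by their underlying objects. We also show that when $\rho$ is not a weight, two of the six equivalences need a twist by a $\mu_2$-gerbe.
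\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\sss Bezrukavnikov \cite{Be} identified the affine Hecke category of a reductive group with coherent sheaves on the Steinberg stack of the dual group. He conjectured that this persists when Iwahori equivariance is replaced, on either side, by a parahoric or a degenerate Whittaker condition. One family of cases was settled by Bezrukavnikov--Losev \cite{BL}, and the general statement is the main theorem of Chen--Dhillon \cite{CD}. Our aim is to deduce that theorem from \cite{Be} by a shorter route.

\sss Each equivariance condition determines an algebra in the monodromic affine Hecke category, and one must match the automorphic algebra with the spectral one. In \cite{CD} the Whittaker algebras are compared within the heart of a $t$-structure. This is unavailable for the parahoric algebras, whose convolution powers leave the heart. The strict parahoric case is instead imported from \cite{BL}, and the monodromic case is derived from it by Koszul duality. Relative tensor product formulas on both sides then finish the proof.

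Our observation is that the multiplications never have to be compared, because \emph{each of these algebras is determined by its underlying object}. The powers of a parahoric algebra leave the heart in only one direction, so the relevant mapping spaces are still discrete. This gives the algebra a universal property (Proposition \ref{p:initial}). For a Whittaker algebra, the possible multiplications are Amitsur $2$-cocycles, and these are all coboundaries (Proposition \ref{p:amitsur}). It remains to match objects, which we do directly. We use no result of \cite{BL} or \cite{CD}, no Koszul duality, and no tensor product formula.

\subsection{Statement of results}

\sss Let $\chG$ be a pinned connected reductive group over an algebraically closed field $k$ of characteristic zero, with loop group $\chG_F$, arc group $\chG_O$ and Iwahori subgroup $I$. Let $G \supset B \supset T$ be the dual group, with $\mf h = \on{Lie} T$, Weyl group $W$ and nilpotent cone $\cN \subset \mf g$. The roots of $B$ are positive, with half sum $\rho$. For a standard parabolic $P = LN_P$, let $w_P$ be the longest element of $W_P \subset W$. Let $I_P \supset I'_P$ be the preimages in $\chG_O$ of $\chP$ and $[\chP,\chP]$. Let $\PI \subset I_P$ be the preimage of the maximal unipotent subgroup of $\chL$ opposite to $\chB$, and $\psi$ its generic character given by the pinning.

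A \emph{level} is a pair $x = (P, \tau)$ with $\tau \in \{\str, \mon, \Wh\}$. It determines a category $\cC^x$ for each $\Dmod(\chG_F)$-module $\cC$, and a $P$-submodule $V_x \subset \mf g$:
\[
\begin{array}{c|l|c}
\tau & \text{objects of } \cC^x & V_x \\ \hline
\str & I_P\text{-equivariant} & \mf n_P \\
\mon & I'_P\text{-equivariant and } I_P/I'_P\text{-monodromic} & \mf z(\mf l) \oplus \mf n_P \\
\Wh & (\PI, \psi)\text{-equivariant and Steinberg} & \mf p
\end{array}
\]
Monodromy is always unipotent. An object is \emph{Steinberg} if it lies in the $\Dmod(\chG_O)$-submodule generated by the $I$-equivariant objects \cite{CaD}. We call the first two kinds of level \emph{parahoric}. We put
\[ \bA_{xy} = \Dmod(x \bs \chG_F / y). \]

\sss Choose a connected finite central cover $\wt G \to G$ on which $\rho$ is a weight, taking $\wt G = G$ if possible. The restriction $\epsilon$ of $\rho$ to the kernel has order at most two. Put
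\[ S = \mf g/\wt G, \qquad X_x = V_x/\wt P, \qquad Z_{xy} = X_x \times_S X_y. \]
Let $\Lambda = \cN \cap \cN[1]$ be the condition of nilpotent support and nilpotent singular support. Define
\[ \bS_{xy} \subset \IC_\Lambda(Z_{xy}) \]
to be the summand on which the kernel of $\wt G \to G$ acts by $\epsilon$ if exactly one of $x,y$ is Whittaker, and trivially otherwise. The summand with trivial action is the usual category formed with $G$.

\sss Write $x \le y$ if $P_x \subset P_y$ and the pair of types is $(\str,\str)$, $(\mon,\str)$, $(\mon,\mon)$ or $(\Wh,\Wh)$. In this situation both $\bA_{xy}$ and $\bS_{xy}$ contain a kernel $g_{xy}$ which changes the level.

For parahoric levels, $g_{xy}$ is the kernel of the forgetful functor $\cC^y \to \cC^x$, respectively of $i_*p^*$ for the correspondence $X_x \xleftarrow{i} V_y/\wt P_x \xrightarrow{p} X_y$. For Whittaker levels, it is the kernel of the $*$-averaging functor $\cC^y \to \cC^x$, respectively of $\phi^!$ for the projection $\phi: X_x \to X_y$.

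\begin{introthm}\label{t:A}
There are equivalences of $\infty$-categories $\Phi: \bA_{xy} \simeq \bS_{xy}$ which assemble into a monoidal equivalence
\[ \bigoplus_{x,y} \bA_{xy} \simeq \bigoplus_{x,y} \bS_{xy} \]
for convolution. They match the kernels $g_{xy}$, and hence also their adjoints.
\end{introthm}

The six unordered pairs of types give the six equivalences of \cite{CD}, together with all monoidal and module structures. The condition $\Lambda$ reduces to $\cN[1]$ if one level is strict, and to $\cN$ if one level is Whittaker. The Steinberg condition is vacuous if the other level is parahoric (Section \ref{s:whit}). The $g_{xy}$ and their adjoints give the functorialities of \cite[\S 6]{CD}, which are written there in the transposed variable.

\begin{rmk}\label{r:twist}
The theorem is stated in \cite{CD} without $\epsilon$. The two statements coincide when $\rho$ is a weight of $T$, and for every $G$ in four of the six cases. In the other two cases the twist cannot be dropped in general.

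Indeed, take $\chG = SL_2$, $x = (G,\Wh)$ and $y = (G,\str)$. Then $\bS_{xy}$ consists of the odd representations of $\wt G = SL_2$, and every object of $\bS_{yy}$ acts by tensoring with a complex of representations of $PGL_2$. If $m \star \cF$ is the irreducible representation of dimension two, then so is $m$, up to shift. In that case no $m \star \cF'$ is irreducible of dimension four. In the untwisted module $\on{Rep}(PGL_2)$, on the other hand, every object has the form $k \star \cF$. So by Theorem \ref{t:A}, no equivalence of $\bA_{xy}$ with the untwisted category respects the module structures.
\end{rmk}

\sss The equivalences also match the small subcategories considered in \cite{CD}, whose definitions we recall in Section \ref{s:small}.

\begin{introthm}\label{t:B}
The equivalences of Theorem \ref{t:A} restrict to equivalences
\[ \Dmod_s \simeq \Coh_\Lambda, \qquad \Dmod_c \simeq \Coh_\cN, \qquad \Dmod_{s,n.c.} \simeq \hCoh_\Lambda, \qquad \Dmod_{c,n.c.} \simeq \hCoh_\cN. \]
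\end{introthm}

The case $x = y = (G,\Wh)$ of Theorem \ref{t:A} reads as follows.

\begin{introcor}\label{c:C}
Bi-Steinberg--Whittaker D-modules on $\chG_F$ are monoidally equivalent to quasicoherent sheaves on the formal completion of $\mf g/G$ along $\cN/G$.
\end{introcor}

\sss Several ideas below are borrowed. The reduction to monads, the use of tilting sheaves to pass to $\infty$-categories, the argument for Proposition \ref{p:objwhit}, and the Koszul criterion in Section \ref{s:small} follow \cite{CD}. Monads were used in a similar way in \cite{BY}. That the constant sheaf on a parahoric corresponds to a $\rho$-twisted line bundle is shown in \cite{BL}; we give a direct proof. The shift by $\rho$ is also familiar from \cite{BGMRR}. Lemma \ref{l:morita} is standard Morita theory, cf.\ \cite{BGO}. In the Betti setting, Dhillon--Taylor \cite{DT1, DT2} give other constructions of the equivalence at Iwahori level and of Corollary \ref{c:C}. To our knowledge, the uniqueness statements for these algebras and the resulting proof are new.

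\subsection{Organization of the paper}

\sss Section \ref{s:spec} concerns only the spectral side, and Section \ref{s:aut} only the automorphic side. Bezrukavnikov's theorem enters in Section \ref{s:main}, where Theorems \ref{t:A} and \ref{t:B} are proved. Appendix \ref{s:app} contains two formal lemmas.

\medskip
\noindent{\bf Conventions and notation.} Categories are $k$-linear stable $\infty$-categories, functors between cocomplete ones are continuous, and all operations are derived. We write $h\cC$ for the homotopy category and $\Hom$ for the mapping complex. A complex is \emph{coconnective} if its cohomology lies in degrees $\ge 0$. A \emph{sheaf} is a complex concentrated in degree zero. Convolution is denoted by $\star$, its powers by $a^n$, and its unit by $1$.

The base level is $o = (B,\Wh)$, so $\cC^o$ consists of the $I$-monodromic objects. We put $\Ha = \bA_{oo}$ and $\Hs = \bS_{oo}$. Let $(R,\mf m)$ be the completion of $\cO(\mf h)$ at the origin. For parahoric $x$, let $R_x$ be its quotient corresponding to the subspace $V_x \cap \mf h$, which is $0$ or $\mf z(\mf l)$.

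\section{Spectral affine Hecke categories}\label{s:spec}

\subsection{Overview}

\sss We attach to each level $x$ an algebra $b_x$ in $\Hs$. We then show that the Whittaker algebras are determined by their underlying objects, and give a criterion for recognizing the object underlying a parahoric algebra.

\subsection{Convolution and change of level}

\sss Each $X_x$ is smooth, and is proper over $S$. By \cite[Theorem 1.1.3]{BNP}, integral transforms identify $\Coh(Z_{xy})$ with the exact $\on{Perf}(S)$-linear functors $\Coh(X_y) \to \Coh(X_x)$, and convolution with composition. We use $*$-transforms and identify a functor with its kernel. (Using $!$-transforms changes kernels by shifted line bundles and gives an equivalent monoidal category.) By Grothendieck duality, these functors have adjoints on both sides.

Define $\overline{\bS}_{xy}$ like $\bS_{xy}$, but without support conditions. Central characters multiply under convolution, so $\overline{\bS} = \bigoplus \overline{\bS}_{xy}$ is a rigid monoidal category.

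\sss A singular covector on $Z_{xy}$ consists of a point, lying over some $v \in \mf g$, and an element $\xi \in \mf g^* \simeq \mf g$. Here $\xi$ commutes with $v$ and is orthogonal to the conjugates of $V_x$ and $V_y$ specified by the point. The condition $\Lambda$ is that $v$ and $\xi$ be nilpotent. The inclusion of $\IC_\Lambda$ has a continuous right adjoint $\Gamma_\Lambda$.

We need the following results of \cite{AG} on maps of quasi-smooth schemes. Pullback and pushforward transport singular supports along the codifferential (Proposition 7.1.3). Conversely, the objects so obtained generate the category with the transported support in two cases: pullback along a quasi-smooth closed embedding (Proposition 7.6.4), and proper pushforward (Theorem 7.8.2).

Convolution is a pullback to $X_x \times_S X_y \times_S X_z$ followed by a pushforward. On covectors, the first map sends a pair $(\xi,\xi')$ to itself, and the second pulls $\xi$ back to $(\xi,\xi)$. Hence a pair $(v,\xi)$ in the singular support of a convolution occurs in both factors, and $\bS = \bigoplus \bS_{xy}$ is a two-sided ideal of $\overline{\bS}$. By rigidity, so is its right orthogonal $\ker \Gamma_\Lambda$. Therefore $\bS$ is a monoidal quotient of $\overline{\bS}$ via $\Gamma_\Lambda$, and a kernel acts on $\bS$ in the same way as its image under $\Gamma_\Lambda$.

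\sss For each level $x$ we define adjoint kernels $f_x \dashv g_x$, with $g_x \in \overline{\bS}_{ox}$. We use the same letters for their images in $\bS$.

If $x$ is Whittaker, put $f_x = \phi_*$ and $g_x = \phi^!$ for $\phi: X_o \to X_x$. The stacks $\mf p/P$ have trivial dualizing complex, so $\phi^! \simeq \phi^*$. We also have
\begin{equation}\label{e:push}
\phi_*\cO \simeq \cO \otimes_{\cO(\mf h)^{W_P}} \cO(\mf h) \simeq \cO^{\oplus |W_P|}.
\end{equation}
This is the standard computation for the Grothendieck--Springer map of $L$, pulled back along $\mf p \to \mf l$.

If $x$ is parahoric, consider $X_o \xleftarrow{i} V_x/\wt B \xrightarrow{p} X_x$. Let $\cL$ be the line bundle of weight $\rho$. It has degree $-1$ on the lines of $G/B$ attached to simple roots. Put
\[ g_x = \cL \otimes i_*p^*, \qquad f_x = p_*\big(\omega_p \otimes i^*(\cL^{-1} \otimes -)\big). \]
In both cases $g_x \star g_{xy} \simeq g_y$ for $x \le y$, by base change in the parahoric case. We let $b_x$ be the algebra $g_x \star f_x$ in $\Hs$.

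\begin{prop}\label{p:cons}
The functor $g_x \star - : \bS_{xy} \to \bS_{oy}$ is conservative.
\end{prop}

\begin{proof}
If $x$ is Whittaker, then $\cF$ is a retract of $\phi_*\phi^*\cF$ by \eqref{e:push}.

Let $x$ be parahoric. We may forget the equivariance, and it suffices to show that the image of the left adjoint generates. Up to line bundles, this is $p_*i^*$. The image of $i^*$ generates the category defined by the conditions that $v$ is nilpotent and $\xi \in \mf b^\perp = \mf n$. Its image under $p_*$ therefore generates the category defined by the conditions that $v$ is nilpotent and $\xi$ lies in the nilradical of some Borel subalgebra of $\mf p$. Since $\xi \in V_x^\perp \subset \mf p$, the last condition says exactly that $\xi$ is nilpotent.
\end{proof}

\sss\label{s:complete} Let $\wt{\mf g}_P = G \times^P \mf p$ and $\wt{\mf g} = \wt{\mf g}_B$. Put $Z_P = \wt{\mf g} \times_{\wt{\mf g}_P} \wt{\mf g}$ and $Z = Z_G$. These are classical schemes, flat over $\mf h$, and $\omega_{Z_P/G} \simeq \cO$. We have $\Hs = \IC_\cN(Z/G)$.

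A superscript $\wedge$ denotes base change from $\mf h/\!/W$ to $\on{Spec} R^W$. We omit it from structure sheaves. Local cohomology along $\cN$ gives a monoidal functor
\[ \Gamma: \Coh(Z^\wedge/G) \to \Hs. \]
It is fully faithful, since $\on{Ext}$ groups in the source are finite, hence complete, over $R^W$. In particular $\End(1) = R$. For Whittaker $x$ we have $b_x \simeq \Gamma \omega_{Z_P/G} \simeq \Gamma \cO_{Z_P}$.

\subsection{Uniqueness of the Whittaker algebras}

\begin{prop}\label{p:amitsur}
Let $x \le y$ be Whittaker levels. The following hold in $h\Hs$.
\begin{enumerate}
\item Every algebra structure on the object $b_x$ is isomorphic to the given one.
\item Every algebra homomorphism $b_x \to b_y$ is the canonical one $\beta$, composed with conjugation by an automorphism of $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A^n$ be the tensor product of $n+1$ copies of $R$ over $R^{W_P}$, where $P = P_x$. It is a complete local ring. It acts on $b_x^n$ through the copies of $\End(1)$ placed before, between and after the factors. Let $m_n: b_x^n \to b_x$ be the multiplication, so that $m_0$ is the unit.

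We claim that $H^0\Hom(b_x^n, b_y)$ is free of rank one over $A^n$, with generator $\beta m_n$. Let $Y_n$ be the fiber product of $n+1$ copies of $\mf b/B$ over $\mf p/P$, and $q: Y_n \to Z_{P_y}/G$ the projection to the outer factors. Before applying $\Gamma$, the map $\beta m_n$ is the trace $q_*\omega_{Y_n} \to \omega_{Z_{P_y}/G}$. Both terms are sheaves by \eqref{e:push}, so degree zero maps between them may be computed on $Z_{P_y}/G$ rather than on $Z/G$. By duality these maps form $H^0(Y_n, \cO)$, with the trace corresponding to $1$. By \eqref{e:push}, the completion of this ring is $A^n$. This proves the claim.

The Amitsur complex $A^\bullet$ is exact in positive degrees, as $R$ is free over $R^{W_P}$. Write $A^\bullet = k \oplus \mf m^\bullet$, where $\mf m^n$ here denotes the maximal ideal of $A^n$. The logarithm identifies the cosimplicial group $(A^\bullet)^\times$ with $k^\times \times \mf m^\bullet$. So it too has no higher cohomology.

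By the claim for $y = x$, another algebra structure has multiplication $m_2 c$ and unit $m_0 e$, with $c \in A^2$ and $e \in A^0$. Let subscripts indicate the positions of tensor factors. The unit axiom gives $c_{001}e_0 = 1$, so $c$ is invertible. Associativity gives $c_{012}c_{023} = c_{013}c_{123}$. Hence $c_{012} = v_{01}v_{12}v_{02}^{-1}$ for a unit $v \in A^1$, and $v$ is an isomorphism between the two algebras. This proves (1).

Similarly, a homomorphism $\beta v$ satisfies $v_{00} = 1$ and $v_{02} = v_{01}v_{12}$. So $v_{01} = h_0h_1^{-1}$ for some $h \in R^\times$, which is (2).
\end{proof}

\subsection{Recognizing the parahoric kernels}

\sss Fix a parahoric level $x$ with parabolic $P$. Let $\Omega \subset (G/B)^2$ be the open complement of the $G$-orbits indexed by $W_P \setminus \{w_P\}$. For a simple reflection $s$, write $Z_s$ for the scheme $Z_{P_s}$ of the corresponding minimal parabolic.

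\begin{prop}\label{p:recog}
Suppose $\cF \in \Coh(Z^\wedge/G)$ satisfies the following conditions.
\begin{enumerate}
\item $\cO_{Z_s} \star \cF = 0 = \cF \star \cO_{Z_s}$ for every simple reflection $s \in W_P$.
\item Over $\Omega$, the complex $\cF$ is a shift of $\cO_{Z_P} \otimes_R R_x$.
\end{enumerate}
Then $\Gamma\cF$ is a shift of the object $b_x$.
\end{prop}

\begin{proof}
Consider the closed embedding and the projection
\[ Z^\wedge \xrightarrow{\ e\ } \mf g^\wedge \times (G/B)^2 \xrightarrow{\ \varpi\ } \mf g^\wedge \times (G/P)^2. \]
Condition (1) says that $e_*\cF$ has zero pushforward along the $\mathbb P^1$-bundle $\pi_s: G/B \to G/P_s$, in either factor. So its twist by $(\cL \boxtimes \cL)^{-1}$ is a pullback along each $\pi_s$, and is fixed by each $\pi_s^*\pi_{s*}$. The composite of these functors along a reduced word for $w_P$ is the analogous functor for $G/B \to G/P$, because a Bott--Samelson resolution pushes $\cO$ forward to $\cO$. Therefore
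\[ e_*\cF \simeq (\cL \boxtimes \cL) \otimes \varpi^*\cE \]
for some equivariant complex $\cE$.

Let $Y = G \times^P V_x^\wedge$, embedded in $\mf g^\wedge \times (G/P)^2$ over the diagonal. By base change $b_x = \Gamma\cF'$, where $\cF'$ is $\cL \boxtimes (\cL^{-1} \otimes \omega_p)$ on $\varpi^{-1}(Y)$. Up to shift $\omega_p$ has weight $2\rho_L$, and $2\rho_L - 2\rho$ is a character of $P$. So $e_*\cF'$ has the same form as $e_*\cF$, with $\cE$ replaced by a shifted line bundle $\cE'$ on $Y$.

The part of $\varpi^{-1}(Y)$ over $\Omega$ is $G \times^{TN_P} V_x^\wedge$. On it, $\cF'$ is a shift of the line bundle of weight
\[ \rho + w_P(2\rho_L - \rho) = 0. \]
The part of $Z_P$ over $\Omega$ is $G \times^{TN_P} (\mf h \oplus \mf n_P)$. So $\cF'$ also satisfies (2). After shifting, we may assume that $\cE'$ is a line bundle and that $\cF \simeq \cF'$ over $\Omega$.

The restriction of $\varpi$ to $\mf g^\wedge \times \Omega$ is faithfully flat. Hence $\cE$ is also a line bundle on $Y$. Regard $\cE \otimes \cE'^{-1}$ as a $P$-equivariant line bundle on $V_x^\wedge$. The isomorphism over $\Omega$ is a nowhere vanishing $TN_P$-invariant section $\sigma$ of it. The sections invariant under the connected center of $L$ form an $L$-module. This module equals $R_x\sigma$, so $T$ acts trivially on it, and hence so does $L$. Thus $\sigma$ is $P$-invariant and $\cE \simeq \cE'$. It follows that $e_*\cF$ and $e_*\cF'$ are isomorphic sheaves, so $\cF \simeq \cF'$.
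\end{proof}

\section{Automorphic affine Hecke categories}\label{s:aut}

\subsection{Overview}

\sss We now attach to each level $x$ an algebra $a_x$ in $\Ha$, and prove the universal property of the parahoric algebras. We use the standard formalism of loop group actions \cite{Ber, CaD}. In it, $\bA_{xy}$ is the category of natural functors $\cC^y \to \cC^x$, and convolution is composition.

\subsection{Tilting sheaves and Whittaker levels}\label{s:whit}

\sss Monodromic D-modules on a torus are torsion modules over its completed ring of monodromy operators. The \emph{cofree} local system is the unique one with global sections $k$ in degree zero. Up to shift, it is the injective hull of the residue field. The unit of $\Ha$ is the cofree local system on $I$, and $\End(1) = R$.

\sss\label{s:tilt} Let $\wh D$ be the completed monodromic category of \cite{BY}. It contains free-monodromic standard objects $\wh\Delta_w$ and indecomposable tilting objects $\wh\Xi_w$, indexed by the extended affine Weyl group. Put $\wh\Xi_P = \wh\Xi_{w_P}$. We use the following facts from \cite[\S\S 4--5, Appendix A]{BY}; see also \cite[\S 3]{Be}.
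\begin{itemize}
\item The tilting objects generate $\wh D$, are closed under convolution, and have $\on{Ext}$ groups only in degree zero.
\item For $w \in W$, the object $\wh\Xi_w$ is a summand of the convolution of the $\wh\Xi_s$ along a reduced word for $w$.
\item The object $\wh\Xi_P$ is filtered by the $\wh\Delta_w$ for $w \in W_P$, each occurring once. It is the $*$-restriction of $\wh\Xi_G$ to $I_P$.
\end{itemize}
Verdier duality turns the pro-objects of $\wh D$ into ind-objects, and gives a monoidal embedding $\wh D^{\mathrm{op}} \hookrightarrow h\Ha$. No $\lim^1$ term obstructs full faithfulness, because $\on{Ext}$ groups from objects of $\wh D$ to constructible complexes are finite dimensional. The compact objects of $\Ha$ are the objects in the image on which $\mf m$ acts nilpotently. We write $\Xi_w$ and $\Xi_P$ for the images of the tilting objects.

\sss Let $x$ be Whittaker, and let $g_x = g_{ox}: \cC^x \to \cC^o$ be $*$-averaging. Whittaker averaging is clean \cite{BBM}, so $g_x$ has a left adjoint $f_x$, given up to shift by $*$-averaging against $(\PI,\psi)$. By \cite[\S 4.4]{BY}, every standard object of $\Dmod(\PI,\psi \bs \chG_F/I)$ is the image under $f_x$ of a standard object, and the algebra $a_x = g_x \star f_x$ has underlying object
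\begin{equation}\label{e:xi}
a_x \simeq \Xi_P.
\end{equation}

The standard objects generate, which has two consequences. First, $\cC^x$ is by definition generated by convolutions of objects of $\Dmod(\PI,\psi \bs \chG_O/I)$ with $I$-equivariant objects of $\cC$. It is therefore generated by the image of $f_x$, so $g_x$ is conservative. Second, every object of $\Dmod(\PI,\psi \bs \chG_F/I)$ is Steinberg. The same then holds for any parahoric level on the right, since the resulting category is generated by images of these objects.

For Whittaker levels $x \le y$ we have $g_x \star g_{xy} \simeq g_y$. Indeed, the two functors on the left average over the unipotent radicals of $\chB \cap \chL_x$ and $\chP_x \cap \chL_y$, whose product is the unipotent radical of $\chB \cap \chL_y$.

\subsection{The universal property of the parahoric algebras}

\sss Let $x$ be parahoric. Let $K$ be $I_P$ or $I'_P$ according to the type of $x$, and consider the quotient $q: I_P \to H = I_P/K$. Here $H$ is a torus with ring of monodromy operators $R_x$. The map $I \to H$ is surjective with connected kernel. So $\cC^x$ consists of the $K$-equivariant objects whose underlying object is $I$-monodromic.

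The forgetful functor $g_x: \cC^x \to \cC^o$ is conservative, and $g_x \star g_{xy} \simeq g_y$ for $x \le y$. Its right adjoint is $\Av_*^K$, and its left adjoint is
\[ f_x = \Av^K_*[d], \qquad d = 2\dim(\chP/\chB) + \dim(K \cap \chT). \]
To see this, factor $g_x$ through the $(K \cap I)$-equivariant objects. The first step contributes the shift $2\dim(\chP/\chB)$, by properness. The second passes from equivariant to monodromic objects for the torus $K \cap \chT$. In the universal case it is the free module functor for the Frobenius algebra $H^\bullet(K \cap \chT)$, and so it contributes the shift $\dim(K \cap \chT)$.

Note that $d$ is the top degree of $H^\bullet(K)$. Thus $J = H^\bullet(K)[d]$ is finite dimensional, lies in degrees $\le 0$, and has $J^0 = k$.

\sss The objects of $\bA_{xo}$ supported on $I_P$ are the monodromic D-modules on $H$. On objects supported on $I_P$ we have $g_x = q^*$ and $f_x = q_*[d]$. Pushforward preserves global sections, so the kernel $f_x$, which is the image of $1$, is a shift of the cofree local system on $H$. Moreover, $q$ is a trivial $K$-bundle. For the algebra $a_x = g_x \star f_x$ we obtain
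\begin{equation}\label{e:key}
a_x \simeq q^*f_x, \qquad \Hom(1,a_x) = \End(f_x) = R_x, \qquad f_x \star a_x \simeq f_x \otimes J.
\end{equation}

\begin{prop}\label{p:initial}
Let $x$ be parahoric, and let $b$ be an algebra in $\Ha$.
\begin{enumerate}
\item Suppose that the object $b$ has the form $g_x \star N$, and that $\Hom(1,b)$ is coconnective. Then the space of algebra maps $a_x \to b$ is contractible.
\item If the object $b$ is a shift of $a_x$, then $b \simeq a_x$ as algebras.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the subscripts. By adjunction and \eqref{e:key},
\[ \Hom(a^n, b) = \Hom(f \star a^n, N) \simeq \Hom(f \otimes J^{\otimes n}, N) \simeq \Hom(1,b) \otimes (J^*)^{\otimes n}. \]
This complex is coconnective. The map $f \to f \star a^n$ induced by the units is split injective, by the triangle identity. Since $\End(f)$ is a commutative ring in degree zero, this map is an isomorphism onto the summand $f \otimes (J^0)^{\otimes n}$. So restriction along the units is a bijection
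\[ H^0\Hom(a^n,b) \xrightarrow{\ \sim\ } H^0\Hom(1,b). \]
For $n=1$, this says that there is a unique unital map $\theta: a \to b$ in $h\Ha$. For $n=2$, it shows that $\theta$ is multiplicative, since the two maps $a^2 \to b$ to be compared both restrict to the unit of $b$. Lemma \ref{l:discrete} now gives (1).

For (2), the unit of $b$ is a nonzero class of degree zero, so the shift vanishes by \eqref{e:key}. Identify the objects $a$ and $b$. Each of the two algebra structures makes the $R$-module $\Hom(1,a) = R_x$ into an $R$-algebra. By Nakayama's lemma, both units generate this module, so they differ by some $r \in R^\times$. The unique unital map $\theta$ is then multiplication by $r$, which is invertible.
\end{proof}

\section{The Langlands dual equivalences}\label{s:main}

\subsection{Bezrukavnikov's equivalence}

\sss The following is the only equivalence that we assume.

\begin{thm}[Bezrukavnikov]\label{t:bez}
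There is an $R \otimes R$-linear monoidal equivalence of triangulated categories
\[ \wh\Phi: \wh D \simeq h\Coh(Z^\wedge/G) \]
such that $\wh\Phi(\wh\Xi_G) \simeq \cO_Z$, and such that $\wh\Phi(\wh\Delta_w) \otimes_R k$ is a sheaf for each $w \in W$.
\end{thm}

This is the completed form of \cite[Theorem 1]{Be}, proved in \S\S 9--10 there. The last assertion is \cite[Corollary 42]{Be}, applied to the standard perverse sheaves on $\chG/\chB$. The results of \emph{op.\ cit.} hold for D-modules, as noted in its \S 1.2.1. The completion used there is taken along $\cN$ in $\mf g$, and has the same equivariant coherent sheaves as ours.

Let $\mathbb D$ denote Grothendieck duality on $\Coh(Z^\wedge/G)$. It is monoidal, because $\omega_{X_o}$ is trivial.

\begin{prop}\label{p:lift}
There is an $R$-linear monoidal equivalence $\Phi: \Ha \simeq \Hs$ with $\Phi(\Xi_w) \simeq \Gamma\,\mathbb D\,\wh\Phi(\wh\Xi_w)$.
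\end{prop}

\begin{proof}
Let $\mathsf T$ be the opposite of the additive category of tilting objects in $\wh D$. It embeds monoidally in $h\Ha$ by Verdier duality, and in $h\Hs$ by $\Gamma\,\mathbb D\,\wh\Phi$. On both sides the mapping complexes between its objects lie in degree zero. So the embeddings lift to monoidal functors into $\Ha$ and $\Hs$.

Let $\mathbf P$ be the category of $k$-linear presheaves of complexes on $\mathsf T$, with Day convolution. Its compact objects form $K^b(\mathsf T)$. By its universal property, we obtain a continuous monoidal functor $r: \mathbf P \to \cH$ for each of $\cH = \Ha$ and $\cH = \Hs$, which is fully faithful on $K^b(\mathsf T)$.

In both cases $r(K^b(\mathsf T))$ contains the compact objects of $\cH$. In both cases they correspond to the subcategory $\mathsf K \subset K^b(\mathsf T)$ on which $\mf m \subset \End(1)$ acts nilpotently. For $c \in \mathsf K$, the map $\Hom(c,-) \to \Hom(rc, r-)$ is an isomorphism on compact objects, hence on all of $\mathbf P$. So $r$ is right adjoint to the inclusion $\on{Ind}\mathsf K \subset \mathbf P$. This identifies both $\Ha$ and $\Hs$ with the monoidal quotient $\mathbf P/\mathsf K^\perp$.
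\end{proof}

\subsection{Matching the underlying objects}

\begin{prop}\label{p:objwhit}
If $x$ is Whittaker, then $\Phi(a_x) \simeq b_x$ as objects.
\end{prop}

\begin{proof}
By \eqref{e:xi} and Section \ref{s:complete}, it is enough to show that $\wh\Phi(\wh\Xi_P) \simeq \cO_{Z_P}$.

Let $w \in W$. By Theorem \ref{t:bez} and the local criterion of flatness, $\wh\Phi(\wh\Delta_w)$ is an $R$-flat sheaf near the closed fiber. This then holds everywhere, as every nonempty $G$-stable closed subset of $Z^\wedge$ meets that fiber. The fiber $N$ of $\wh\Xi_G \to \wh\Xi_P$ is filtered by the $\wh\Delta_w$ with $w \in W \setminus W_P$. We therefore obtain an exact sequence of $R$-flat sheaves
\[ 0 \to \wh\Phi(N) \to \cO_Z \to \wh\Phi(\wh\Xi_P) \to 0. \]

Over the generic point of $\on{Spec} R$, the scheme $Z^\wedge$ is a disjoint union of pieces indexed by $w \in W$, on which the two maps to $\mf h$ differ by $w$. The left and right monodromy operators on $\wh\Delta_w$ also differ by $w$. So the quotient above is generically the structure sheaf of the pieces with $w \in W_P$. The same is true of the flat quotient $\cO_{Z_P}$, and a flat quotient is determined by its generic fiber.
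\end{proof}

\begin{prop}\label{p:objpar}
If $x$ is parahoric, then $\Phi(a_x)$ is a shift of $b_x$ as an object.
\end{prop}

\begin{proof}
By \eqref{e:key}, $a_x$ is supported on $I_P$. On each cell $IwI \subset I_P$, it restricts to a shift of the cofree local system tensored over $R$ with $R_x$. The object $\Xi_w$ restricts to the cofree local system on its open cell, up to shift. Hence $a_x$ lies in the triangulated hull of the $\Xi_w$ with $w \in W_P$. Modulo those with $w \ne w_P$, it is a shift of $\Xi_P \otimes_R R_x$. In particular, $\Phi(a_x) = \Gamma\cF$ for some $\cF \in \Coh(Z^\wedge/G)$. We check the conditions of Proposition \ref{p:recog}.

Let $s \in W_P$ be simple. The object $a_x$ is equivariant for the unipotent group ${}_{P_s}\mathring I \subset I'_P$ with the trivial character, so its average against $\psi$ vanishes. By \eqref{e:xi}, $\Xi_s \star a_x = 0$. Inversion on $\chG_F$ preserves both objects, so also $a_x \star \Xi_s = 0$. Since $\Phi(\Xi_s) \simeq \Gamma\cO_{Z_s}$ by Proposition \ref{p:objwhit}, this gives condition (1).

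For $w \in W_P \setminus \{w_P\}$, the object $\Phi(\Xi_w)$ is a summand of a convolution of the $\Gamma\cO_{Z_s}$ along a reduced word for $w$. It is therefore supported over the closure of the orbit indexed by $w$, and vanishes over $\Omega$. Since $\Phi(\Xi_P) \simeq \Gamma\cO_{Z_P}$, this gives condition (2).
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}

\sss We first show that $\Phi(a_x) \simeq b_x$ as algebras. If $x$ is parahoric, apply Proposition \ref{p:initial}(2) to $\Phi^{-1}(b_x)$, using Proposition \ref{p:objpar}. If $x$ is Whittaker, Propositions \ref{p:objwhit} and \ref{p:amitsur}(1) give an isomorphism of algebras in $h\Hs$. It lifts to $\Hs$ by Lemma \ref{l:discrete}, because $a_x$ and all its powers are tilting.

The functors $g_x \star -$ are conservative on both sides, by Proposition \ref{p:cons} and Section \ref{s:aut}. Lemma \ref{l:morita} now gives monoidal equivalences
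\[ \bigoplus_{x,y} \bA_{xy} \;\simeq\; \End_{\Ha}\Big(\bigoplus_x a_x\text{-mod}(\Ha)\Big) \;\simeq\; \End_{\Hs}\Big(\bigoplus_x b_x\text{-mod}(\Hs)\Big) \;\simeq\; \bigoplus_{x,y} \bS_{xy}. \]
The composite preserves the summands and matches the kernels $f_x$ and $g_x$.

\sss Let $x \le y$. By Lemma \ref{l:morita}(3), each of the two kernels $g_{xy}$ is restriction of scalars along an algebra map $a_x \to a_y$.

For parahoric levels there is only one such map. This follows from Proposition \ref{p:initial}(1), since $a_y \simeq g_x \star (g_{xy} \star f_y)$ and $\Hom(1,a_y) = R_y$. For Whittaker levels, the two maps differ by conjugation by an automorphism of $1$, by Proposition \ref{p:amitsur}(2) and Lemma \ref{l:discrete}. That automorphism gives an isomorphism between the two restriction functors. \qed

\subsection{Small objects}\label{s:small}

\sss On the automorphic side, $\Dmod_s \subset \bA_{xy}$ consists of the compact objects, and $\Dmod_c$ of the objects whose underlying D-module on $\chG_F$ is compact. Let $n_x$ denote $*$-averaging from level $x$ to level $(P,\str)$ if $x$ is parahoric, and to level $(B,\str)$ if $x$ is Whittaker. The \emph{nearly compact} subcategories $\Dmod_{s,n.c.}$ and $\Dmod_{c,n.c.}$ are the preimages of $\Dmod_s$ and $\Dmod_c$ under $n_x$. Averaging on the right, or on both sides, gives the same subcategories, by the argument below.

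On the spectral side, $\hCoh_\cN \subset \IC_\cN(Z_{xy})$ consists of the bounded objects whose $!$-restriction to every closed substack supported over $\cN$ has coherent cohomology. We regard $\Coh_\cN$ and $\hCoh_\cN$ as subcategories of $\bS_{xy}$ via $\Gamma_\Lambda$. This functor is fully faithful on bounded objects of $\IC_\cN$, as its kernel there is infinitely connective \cite[\S 4.4]{AG}. The categories $\Coh_\Lambda$ and $\hCoh_\Lambda$ consist of those objects which already have singular support in $\Lambda$.

\begin{lemma}\label{l:U}
Put $U = g_x \star - \star f_y$, and let $\cF \in \bS_{xy}$. Then $U\cF$ is bounded if and only if $\cF \simeq \Gamma_\Lambda\cF_0$ for a bounded $\cF_0 \in \IC_\cN$. In this case $U\cF \simeq U\cF_0$, and it is coherent if and only if $\cF_0$ is.
\end{lemma}

\begin{proof}
If a level is Whittaker, then $\Gamma_\Lambda$ is the identity on $\IC_\cN$. In particular $U\Gamma_\Lambda = U$ on $\IC_\cN(Z_{xy})$. The functor $\phi^*$ preserves and reflects boundedness and coherence, by \eqref{e:push}. So we may replace any Whittaker level by $o$.

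Up to a shift and line bundles, $U$ is now a smooth surjective pullback followed by pushforward along a closed embedding. It is therefore $t$-exact, and detects whether a sheaf is zero or coherent. If $U\cF$ is bounded, then $\cF_0 = \tau^{\ge -n}\cF$ is bounded, and for large $n$ the map $\cF \to \Gamma_\Lambda\cF_0$ becomes an isomorphism under $U$. But $U$ is conservative on $\bS_{xy}$, by Proposition \ref{p:cons} and Lemma \ref{l:morita}(2). The remaining assertions are now clear.
\end{proof}

\begin{lemma}\label{l:kos}
Let $\mathbf t$ be a finite set of functions on $Z_{xy}$ whose common zero set is the preimage of $\cN$. Let $\cF[\mathbf t]$ denote the Koszul complex computing the derived kernel of $\mathbf t$ on $\cF \in \IC_\cN$. Then $\cF \in \hCoh_\cN$ if and only if $\cF[\mathbf t]$ is coherent.
\end{lemma}

\begin{proof}
The complex $\cF[\mathbf t]$ is the pushforward of the $!$-restriction to the derived zero locus of $\mathbf t$. This gives one direction.

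Conversely, $\cF = \on{colim} \cF[\mathbf t^n]$, and each term is a finite extension of copies of $\cF[\mathbf t]$. So $\cF$ is bounded, and its $!$-restriction to the derived zero locus of each $\mathbf t^n$ is coherent. Any closed substack supported over $\cN$ maps locally to one of these loci. Finally, $!$-pullback preserves bounded below complexes with coherent cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The first equivalence is the one on compact objects.

For the second, we claim that $M \in \bA_{xy}$ lies in $\Dmod_c$ if and only if $g_x \star M \star f_y$ is compact. At a parahoric level, the corresponding convolution is the forgetful functor, up to shift. At a Whittaker level, it preserves and reflects compactness, since it corresponds to $\phi^*$. For two Whittaker levels, the embedding into $\Dmod(\chG_F)$ has a continuous right adjoint, so it too preserves and reflects compactness. This proves the claim, and Lemma \ref{l:U} gives $\Dmod_c \simeq \Coh_\cN$.

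For the last two equivalences, we reduce to parahoric $x$. Apply Lemma \ref{l:kos} to generators of the ideal of $\cN$ which are $G$-invariant. It shows that $\phi^*$ preserves and reflects membership in $\hCoh$. So a Whittaker level $x$ may be replaced by $o$, which differs from $(B,\mon)$ only by the twist $\cL$.

Let $\mathbf t$ be a set of linear coordinates on $V_x \cap \mf h$. By Theorem \ref{t:A}, $n_x$ corresponds to $\kappa^!$, where $\kappa$ is the embedding of the derived zero locus of $\mathbf t$. By Lemma \ref{l:kos}, for $\cF \in \bS_{xy}$ the object $\kappa^!\cF$ is compact if and only if $\cF \in \hCoh_\Lambda$. This is the third equivalence.

Finally, by Lemma \ref{l:U}, $\kappa^!\cF$ lies in $\Gamma_\Lambda\Coh_\cN$ if and only if $U\kappa^!\cF \simeq U(\cF[\mathbf t])$ is coherent. If so, then $U\cF = \on{colim} U(\cF[\mathbf t^n])$ is bounded. Lemma \ref{l:U} then gives $\cF \simeq \Gamma_\Lambda\cF_0$ with $\cF_0[\mathbf t]$ coherent, that is, with $\cF_0 \in \hCoh_\cN$. The converse follows from the same two lemmas.
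\end{proof}

\appendix

\section{Two \texorpdfstring{$\infty$}{infinity}-categorical lemmas}\label{s:app}

\subsection{Maps of algebras}

\begin{lemma}\label{l:discrete}
Let $a$ and $b$ be algebras in a cocomplete monoidal category $\cH$, and suppose $\Hom(a^n,b)$ is coconnective for all $n \ge 0$. Then the space of algebra maps $a \to b$ is discrete, and equals the set of algebra homomorphisms in $h\cH$.
\end{lemma}

\begin{proof}
Let $\mathsf F(c) = \bigoplus_{n \ge 0} c^n$ be the free algebra monad. The bar resolution $a \simeq |\mathsf F^{\bullet+1}a|$ presents the space in question as $\on{Tot}\on{Map}_\cH(\mathsf F^\bullet a, b)$. Each $\mathsf F^m a$ is a sum of powers of $a$, so this is the totalization of a cosimplicial set. It is therefore the equalizer of the two maps $\pi_0\on{Map}(a,b) \rightrightarrows \pi_0\on{Map}(\mathsf F a, b)$. This is the set of maps compatible with all $n$-fold multiplications.
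\end{proof}

\subsection{Morita theory}

\sss Let $\bC = \bigoplus_{x,y} \bC_{xy}$ be a finite sum of cocomplete categories with a monoidal structure of matrix form. Thus $\bC_{xy} \star \bC_{yz} \subset \bC_{xz}$, the other products vanish, and there are units $1_x \in \bC_{xx}$. Fix an index $o$. Put $\cH = \bC_{oo}$, and consider the right $\cH$-modules $M_x = \bC_{xo}$.

\begin{lemma}\label{l:morita}
Suppose that for each $x$ we have adjoint objects $f_x \dashv g_x$, with $f_x \in \bC_{xo}$ and $g_x \in \bC_{ox}$, such that $g_x \star -$ is conservative on every $\bC_{xy}$. Put $a_x = g_x \star f_x$.
\begin{enumerate}
\item The functor $g_x \star -$ identifies $M_x$, as a right $\cH$-module, with left $a_x$-modules in $\cH$.
\item The functor $- \star f_x$ is conservative on every $\bC_{yx}$, and the action defines a monoidal equivalence $\bC \simeq \End_\cH(\bigoplus_x M_x)$.
\item If $u \in \bC_{xy}$ satisfies $g_x \star u \simeq g_y$, then $u \star -$ is restriction of scalars along an algebra map $a_x \to a_y$.
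\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}.

For (2), the augmentation $|(f_x \star g_x)^{\bullet+1}| \to 1_x$ is an isomorphism, since the augmented simplicial object splits after applying $g_x \star -$. Hence precomposition with $f_x$ is conservative, both on $\bC_{yx}$ and on $\on{Fun}_\cH(M_x,M_y)$. In both cases it takes values in $M_y = \on{Fun}_\cH(\cH,M_y)$, and its left adjoint is precomposition with $g_x$. The action functor $\bC_{yx} \to \on{Fun}_\cH(M_x,M_y)$ intertwines these two monadic adjunctions, so it is an equivalence.

For (3), $\cH$-linear functors $M_y \to M_x$ are $(a_x,a_y)$-bimodules \cite[Theorem 4.8.4.1]{HA}. The hypothesis says that the bimodule of $u$ is $a_y$ as a right module. A commuting left action of $a_x$ on it is an algebra map $a_x \to a_y$.
\end{proof}

\end{document}
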